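\documentclass[runningheads]{llncs}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsfonts,bm}
\newcommand{\sg}{{\bm\sigma}}
\newcommand{\NSW}{{\sf NSW}}
\spnewtheorem{fact}{Fact}{\bfseries}{\itshape}
\allowdisplaybreaks

\begin{document}
\title{Existence of Equilibria and Nash Social Welfare in Load Balancing with Client-Specific Latencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Load Balancing with Client-Specific Latencies}
\institute{}
\maketitle

\begin{abstract}
We consider selfish load balancing with weighted clients, where a client's cost is the latency of her resource multiplied by a coefficient specific to that client and that resource. In 2006, Georgiou, Pavlides and Philippou conjectured that these games always have a pure Nash equilibrium when latencies are linear. We disprove the conjecture with a game having seven clients and four resources, and we show that deciding existence is strongly NP-complete. We then solve the existence problem for all twice continuously differentiable latencies with positive derivative. A class of such functions guarantees a pure Nash equilibrium if and only if their logarithms are all affine, or all exponential with a common rate. In particular, every non-constant polynomial fails. Finally, for polynomials of maximum degree $p$, a profile minimizing the \emph{Nash Social Welfare} is always an $e^p$-approximate equilibrium, while $1.0001^p$-approximate equilibria may not exist. Hence the best possible approximation is $e^{\Theta(p)}$.
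\end{abstract}

\section{Introduction}

In a \emph{load balancing game}, each of several selfish clients places a weighted task on one resource, and the latency of a resource grows with the total weight placed on it. If all clients perceive the same latencies, a pure Nash equilibrium always exists \cite{FKKMS09}. The study of the efficiency of these games is built on this fact.

Bil\`o, Monaco, Moscardelli and Vinci \cite{BMMV20} proposed to measure efficiency by the \emph{Nash Social Welfare} (NSW), the weighted geometric mean of the clients' costs. One of their motivations is scale-freeness: their analysis is unaffected if each client measures cost in her own unit. Their upper bound on the price of anarchy in fact survives a much stronger rescaling, in which client $i$ multiplies the latency of resource $j$ by an arbitrary coefficient $a_{ij}>0$ (see Section~\ref{sec:nsw}). Such \emph{client-specific coefficients} are a standard way to model clients who value resources differently, or who hold different beliefs about their speeds.

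In this model, however, it was not known whether there is an equilibrium to evaluate. The basic case is that of linear latencies, where client $i$ pays $a_{ij}$ times the load of her resource $j$. Georgiou, Pavlides and Philippou \cite{GPP06} conjectured that a pure Nash equilibrium always exists there. The evidence was good. Equilibria exist with unit weights, with two resources, and with three clients. They also exist for non-atomic clients, where the NSW itself is a potential function.

We show that the conjecture is false, and we determine exactly which smooth increasing latency functions guarantee existence.

\subsection{Related Work}

\noindent\textbf{Client-Specific Latencies.}
Milchtaich \cite{M96} introduced load balancing games with arbitrary client-specific latency functions. He proved that pure Nash equilibria exist with unit weights or with two resources, and gave a weighted game with three clients and no equilibrium. Deciding existence in that generality is NP-complete \cite{DS08}.

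These negative results do not apply when preferences are \emph{separable}, that is, when a common latency is combined with a client-specific constant. For linear latencies, \cite{GPP06} proves existence with three clients. Gairing, Monien and Tiemann \cite{GMT11} give potential functions for the unweighted and the non-atomic case, and show that improvement dynamics may cycle in the weighted case. Mavronicolas, Milchtaich, Monien and Tiemann \cite{MMMT07} prove existence with three clients for arbitrary latencies with client-specific constants. They also give a potential for linear latencies with \emph{additive} constants; see also \cite{M09}. To the best of our knowledge, the conjecture of \cite{GPP06} has remained open, and no characterization of the latency functions guaranteeing existence was known.

\smallskip
\noindent\textbf{Weighted Congestion Games.}
If clients may select sets of resources, existence fails even with common latencies. Harks and Klimm \cite{HK12} proved that a class of continuous latencies guarantees existence in such games if and only if it contains only affine functions, or only exponential functions with a common rate. The corresponding potentials go back to \cite{FKS05,PS06}. The negative part of \cite{HK12} needs strategies made of several resources, so it does not apply to load balancing. Approximate equilibria of weighted congestion games are studied in \cite{CF21,CGGPW23}.

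\smallskip
\noindent\textbf{Efficiency.}
Under the utilitarian social function, load balancing games are often as inefficient as general congestion games \cite{BV22}. Under the NSW, their price of anarchy for polynomials of maximum degree $p$ is exactly $2^p$ \cite{BMMV20}.

\subsection{Our Contribution}

Theorem~\ref{thm:example} disproves the conjecture of \cite{GPP06}. The counterexample has seven clients and four resources, and it can be verified with ten integer comparisons. Theorem~\ref{thm:np} shows that existence is strongly NP-complete, even with a constant gap in the approximation factor.

Our main result is the characterization in Theorem~\ref{thm:char}. Let $\mathcal C$ be a class of twice continuously differentiable latencies with positive derivative. Every game over $\mathcal C$ has a pure Nash equilibrium if and only if
\[
\frac{(\ln\ell)''(x)}{(\ln\ell)'(x)}
\]
has the same value for all $\ell\in\mathcal C$ and all $x>0$. The same statement holds for additive constants, with $\ell$ in place of $\ln\ell$ (Corollary~\ref{cor:add}). In that case we obtain exactly the families of Harks and Klimm. Thus, once clients have their own constants, restricting them to single resources does not enlarge the range of latencies that guarantee equilibria.

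The proof arranges the clients in a cycle in which each one reacts to her predecessor, and one reaction is inverted. The difficulty is that two clients sharing a resource always influence each other, so the cycle must overcome all backward influences at once. We give two constructions. The first works unless a certain identity holds, and linear latencies satisfy that identity. The second works whenever the identity holds and the ratio above takes two different values.

Finally, Theorem~\ref{thm:nsw} shows that the NSW provides the approximate equilibria that do exist. Table~\ref{tab:summary} summarizes the results.

Section~\ref{sec:model} defines the model. Sections~\ref{sec:linear} and~\ref{sec:general} deal with linear and general latencies, Section~\ref{sec:nsw} with the NSW, and Section~\ref{sec:concl} lists open problems. The proofs of two lemmas are given in the appendix.

\begin{table}
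\begin{center}
\begin{tabular}{|l||l|l|}
\hline
Setting & Pure Nash equilibrium guaranteed? & Reference\\ \hline\hline
Common coefficients & yes & \cite{FKKMS09}\\ \hline
Unit weights, or two resources & yes & \cite{M96}\\ \hline
Three clients & yes & \cite{GPP06,MMMT07}\\ \hline
Linear latencies & no; deciding it is NP-complete & Theorems~\ref{thm:example}, \ref{thm:np}\\ \hline
Smooth increasing latencies & iff $(\ln\ell)''/(\ln\ell)'$ is one constant & Theorem~\ref{thm:char}\\ \hline
Maximum degree $p$ & $e^p$-approximate: yes; $1.0001^p$-approximate: no & Corollary~\ref{cor:threshold}\\ \hline
\end{tabular}
\end{center}
\caption{Existence of equilibria in weighted load balancing games with client-specific coefficients.}\label{tab:summary}
\end{table}

\section{Model}\label{sec:model}

\noindent\textbf{Games.}
A \emph{game} consists of a finite set $N$ of clients and a finite set $R$ of resources. Resource $j$ has a non-decreasing latency function $\ell_j:\mathbb R_{>0}\to\mathbb R_{>0}$. Client $i$ has a weight $w_i>0$, a non-empty set $\Sigma_i\subseteq R$ of admissible resources, and a coefficient $a_{ij}>0$ for each $j\in\Sigma_i$.

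A \emph{profile} $\sg$ selects a resource $\sigma_i\in\Sigma_i$ for each client. The \emph{load} of $j$ is $k_j(\sg):=\sum_{i:\sigma_i=j}w_i$, and the cost of $i$ is
\[
cost_i(\sg):=a_{i\sigma_i}\,\ell_{\sigma_i}(k_{\sigma_i}(\sg)).
\]
The game is \emph{symmetric} if $\Sigma_i=R$ for all $i$. A client with a single admissible resource is \emph{fixed}, and the total weight of the fixed clients of a resource is its \emph{background}. When we speak of the cost or the load that client $i$ \emph{sees} on a resource, we always include $w_i$ in the load, whether or not $i$ is currently there.

\smallskip
\noindent\textbf{Equilibria.}
For $\alpha\ge1$, a profile $\sg$ is an \emph{$\alpha$-equilibrium} if $cost_i(\sg)\le\alpha\cdot cost_i(\sg_{-i},j)$ for all $i\in N$ and $j\in\Sigma_i$. A \emph{pure Nash equilibrium} is a $1$-equilibrium. The conjecture of \cite{GPP06} concerns symmetric games, but this makes no difference.

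\begin{fact}\label{fact:sym}
Given a game and $\alpha\ge1$, there is a symmetric game with the same clients, weights and latencies that has the same $\alpha'$-equilibria for every $\alpha'\in[1,\alpha]$.
\end{fact}
\begin{proof}
For $j\notin\Sigma_i$, choose $a_{ij}$ so that $a_{ij}\ell_j(w_i)$ exceeds $\alpha$ times the largest cost of $i$ in the given game. No $\alpha'$-equilibrium uses such a pair, and no client gains by deviating to one. \qed
\end{proof}

\noindent\textbf{Latency Functions.}
Let $\mathcal P(p)$ be the class of non-zero polynomials of degree at most $p$ with non-negative coefficients. A class $\mathcal C$ is \emph{regular} if each $\ell\in\mathcal C$ is twice continuously differentiable and has $\ell'>0$. It is \emph{consistent} if every game with latencies in $\mathcal C$ has a pure Nash equilibrium.

\smallskip
\noindent\textbf{Nash Social Welfare.}
As in \cite{BMMV20}, we set $\NSW(\sg):=\big(\prod_{i\in N}cost_i(\sg)^{w_i}\big)^{1/\sum_{i\in N}w_i}$.

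\section{Linear Latency Functions}\label{sec:linear}

\subsection{A Game without Pure Nash Equilibria}

\begin{theorem}\label{thm:example}
There is a symmetric game with seven clients, four resources and latencies $\ell_j(x)=x$ that has no $1.0001$-equilibrium, and hence no pure Nash equilibrium.
\end{theorem}
\begin{proof}
By Fact~\ref{fact:sym}, we may restrict the admissible resources. The resources are $A,B,A',B'$. There is a fixed client of weight $11$ on $B$ and a fixed client of weight $53$ on $B'$. The other five clients have the following weights and coefficients, where a dash marks a resource that is not admissible.
\begin{center}
\begin{tabular}{|c|c||c|c|c|c|}
\hline
Client & Weight & $\ A\ $ & $\ B\ $ & $\ A'\ $ & $\ B'\ $\\ \hline\hline
$X$ & 22 & 19 & 15 & -- & --\\ \hline
$X'$ & 35 & -- & -- & 133 & 68\\ \hline
$T$ & 12 & 29 & -- & 21 & --\\ \hline
$Y$ & 4 & 32 & -- & -- & 9\\ \hline
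$Z$ & 10 & -- & 67 & 64 & --\\ \hline
\end{tabular}
\end{center}
Suppose that $\sg$ is a $1.0001$-equilibrium. In each comparison below, the larger cost is at least $1+1/5984>1.0001$ times the smaller one, so the client must be on the cheaper resource.

\begin{description}
\item[(a) $Y$ is on $B'$ iff $X$ is on $A$.]
If $X$ is on $A$, then $Y$ sees cost at least $32\cdot26=832$ on $A$ and at most $9\cdot92=828$ on $B'$. Otherwise she sees at most $32\cdot16=512$ on $A$ and at least $9\cdot57=513$ on $B'$.

\item[(b) $T$ is on $A$ iff $X'$ is on $A'$.]
By (a), exactly one of $X,Y$ is on $A$, so $T$ sees load $34$ or $16$ there. If $X'$ is on $A'$, then $T$ sees cost at most $29\cdot34=986$ on $A$ and at least $21\cdot47=987$ on $A'$. Otherwise she sees at least $29\cdot16=464$ on $A$ and at most $21\cdot22=462$ on $A'$.

\item[(c) $Z$ is on $B$ iff $X$ is on $A$.]
By (b), exactly one of $X',T$ is on $A'$, so $Z$ sees load $45$ or $22$ there. If $X$ is on $A$, then $Z$ sees cost $67\cdot21=1407$ on $B$ and at least $64\cdot22=1408$ on $A'$. Otherwise she sees $67\cdot43=2881$ on $B$ and at most $64\cdot45=2880$ on $A'$.

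\item[(d) $X'$ is on $A'$ iff $X$ is on $A$.]
If $X$ is on $A$, then $Y$ is on $B'$ and $Z$ is on $B$, by (a) and (c). So $X'$ sees cost at most $133\cdot47=6251$ on $A'$ and $68\cdot92=6256$ on $B'$. Otherwise $Y$ is on $A$ and $Z$ is on $A'$. So $X'$ sees at least $133\cdot45=5985$ on $A'$ and $68\cdot88=5984$ on $B'$.

\item[(e) $X$ is on $B$ iff $T$ is on $A$.]
If $T$ is on $A$, then $X$ sees cost at least $19\cdot34=646$ on $A$ and at most $15\cdot43=645$ on $B$. Otherwise she sees at most $19\cdot26=494$ on $A$ and at least $15\cdot33=495$ on $B$.
\end{description}
By (b) and (d), $T$ is on $A$ if and only if $X$ is on $A$. This contradicts (e). \qed
\end{proof}

\subsection{Deciding Existence}

As in \cite{DS08,CGGPW23}, we obtain hardness by letting a Boolean formula switch a game without equilibria on and off.

\begin{theorem}\label{thm:np}
For symmetric games with latencies $\ell_j(x)=x$, it is strongly NP-hard to distinguish those having a pure Nash equilibrium from those having no $1.0001$-equilibrium. In particular, deciding the existence of a pure Nash equilibrium is strongly NP-complete.
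\end{theorem}
\begin{proof}
Membership in NP is clear. Given a 3-CNF formula with $n$ clauses, set $H:=60n$ and build the following game.
\begin{itemize}
\item For each variable, create one resource for each of its two literals. Create two clients, of weights $H$ and $2H$, that can use these two resources with coefficient $1$.
\item For each clause $c$, create a copy of the game of Theorem~\ref{thm:example}, with its restricted admissible resources. Let $B'_c$ be the copy of $B'$.
\item For each literal of $c$, create a \emph{messenger} of weight $1$. She can use the resource of that literal, with coefficient $50$, or $B'_c$, with coefficient $H$.
\end{itemize}
The messengers have total weight at most $H/20$.

Suppose that the two clients of a variable share a resource. Then the lighter one pays at least $3H$ and can move to pay at most $1.05H$. If they are on different resources, each pays at most $2.05H$ and would pay at least $3H$ after moving. So they are separated in every $1.0001$-equilibrium, and both ways of separating them are stable. Call a literal \emph{true} if its resource hosts the client of weight $2H$.

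A messenger sees cost between $54H$ and $95H$ on $B'_c$. On the resource of her literal, she sees at least $100H$ if the literal is true and at most $52.5H$ if it is false. Hence she is on $B'_c$ if and only if her literal is true, and this choice is stable.

If the formula is unsatisfiable, then in any $1.0001$-equilibrium some $B'_c$ hosts no messenger. This contradicts Theorem~\ref{thm:example}.

If the formula is satisfiable, place the variable clients and the messengers according to a satisfying assignment. Then each $B'_c$ hosts $h\in\{1,2,3\}$ messengers. In each copy, put $T$ and $Y$ on $A$, put $X$ on $B$, and put $X'$ and $Z$ on $A'$. The current and alternative costs are:
\[
\begin{array}{lll}
T:\ 464<21\cdot57,\qquad & Y:\ 512<9(57+h),\qquad & X:\ 495<19\cdot38,\\[2pt]
X':\ 5985<68(88+h),\qquad & Z:\ 2880<2881. &
\end{array}
\]
So this profile is a pure Nash equilibrium. All numbers are polynomial in $n$, and they remain so after applying Fact~\ref{fact:sym}. \qed
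\end{proof}

\section{General Latency Functions}\label{sec:general}

\begin{theorem}\label{thm:char}
A regular class $\mathcal C$ is consistent if and only if there is $\kappa\in\mathbb R$ such that $(\ln\ell)''=\kappa\,(\ln\ell)'$ for all $\ell\in\mathcal C$. Equivalently, one of the following holds:
\begin{enumerate}
\item[(i)] each $\ell\in\mathcal C$ has the form $\ln\ell(x)=b+cx$, with $c>0$;
\item[(ii)] there is $\kappa\ne0$ such that each $\ell\in\mathcal C$ has the form $\ln\ell(x)=b+ce^{\kappa x}$, with $c\kappa>0$.
\end{enumerate}
The constants $b,c$ may depend on $\ell$. If $\mathcal C$ is not consistent, there is a symmetric game over $\mathcal C$ with at most eleven clients and six resources that has no pure Nash equilibrium.
\end{theorem}

Throughout this section we work with logarithms of costs. Let $\mathcal D:=\{\ln\ell:\ell\in\mathcal C\}$ and $d_j:=\ln\ell_j$, so that client $i$ minimizes $\ln a_{ij}+d_j(k_j)$.

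\subsection{Existence}

This direction uses the known potentials for affine and exponential costs \cite{FKS05,PS06,MMMT07}. In case (i), write $d_j(x)=b_j+c_jx$ and set
\[
\Phi(\sg):=\sum_{i\in N}w_i(\ln a_{i\sigma_i}+b_{\sigma_i})+\sum_{j\in R}\frac{c_j}{2}\Big(k_j(\sg)^2+\sum_{i:\sigma_i=j}w_i^2\Big).
\]
In case (ii), write $d_j(x)=b_j+c_je^{\kappa x}$ and set
\[
\Phi(\sg):=\frac1\kappa\Big(\sum_{i\in N}(1-e^{-\kappa w_i})(\ln a_{i\sigma_i}+b_{\sigma_i})+\sum_{j\in R}c_je^{\kappa k_j(\sg)}\Big).
\]
Deleting client $i$ from $\sg$ decreases $\Phi$ by $\psi_i\ln cost_i(\sg)$, where $\psi_i=w_i$ in case (i) and $\psi_i=(1-e^{-\kappa w_i})/\kappa$ in case (ii). Since $\psi_i>0$, every improving move decreases $\Phi$. Hence any minimizer of $\Phi$ is a pure Nash equilibrium.

\subsection{Non-Existence}\label{sub:nonex}

A \emph{port} is a triple $P=(d,x,W)$ with $d\in\mathcal D$ and $0<W<x$. It describes a resource with background $x-W$ that is admissible for a client of weight $W$, whom we call heavy. Its \emph{swing} and its \emph{sensitivity} are
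\[
\delta(P):=d(x)-d(x-W),\qquad g(P):=d'(x).
\]
The swing measures the effect of the heavy client on a very light one. The sensitivity measures the effect in the other direction, per unit of weight.

The first construction connects heavy clients through very light ones.

\begin{lemma}\label{lem:ring}
Let $P_1,P_2$ be ports with the same weight, and let $P_3,P_4$ be ports with the same weight. Suppose that
\[
\delta(P_2)>\delta(P_3),\qquad \delta(P_4)>\delta(P_1),\qquad g(P_1)\,g(P_3)>g(P_2)\,g(P_4).
\]
Then some game over $\mathcal C$ with eleven clients and six resources has no pure Nash equilibrium.
\end{lemma}

The second construction is the game of Theorem~\ref{thm:example} with general parameters. For a port $P=(d,x,W)$, let
\[
\kappa(P):=\frac{d''(x)}{d'(x)},\qquad m(P):=d'(x)-d'(x-W),
\]
and let $\lambda(P):=\kappa(P)/m(P)$ whenever $m(P)\ne0$.

\begin{lemma}\label{lem:five}
Let $P,P'$ be ports with $m(P)\ne0$ and $m(P')\ne0$. Suppose that
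\[
\delta(P)=\delta(P'),\qquad \lambda(P)=\lambda(P'),\qquad \kappa(P)\ne\kappa(P').
\]
Then some game over $\mathcal C$ with nine clients and four resources has no pure Nash equilibrium.
\end{lemma}

Both lemmas are proved in the appendix. We now complete the proof of Theorem~\ref{thm:char}. Suppose that $d''(x)/d'(x)$ takes at least two values as $d$ ranges over $\mathcal D$ and $x$ over $\mathbb R_{>0}$. We show that one of the lemmas applies. Fact~\ref{fact:sym} then makes the resulting game symmetric.

\smallskip
\noindent\textbf{Case 1: the ratio takes two distinct non-zero values.}
Say that it takes them at $(d,x)$ and at $(\tilde d,x')$, where possibly $d=\tilde d$. For small $\delta>0$, there are ports $P=(d,x,W)$ and $P'=(\tilde d,x',W')$ with swing $\delta$. Their weights tend to $0$ with $\delta$. So, for $\delta$ small enough, $d''$ does not vanish on $[x-W,x]$ and $\tilde d''$ does not vanish on $[x'-W',x']$. Hence $m(P)\ne0$ and $m(P')\ne0$.

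If $\lambda(P)=\lambda(P')$, then Lemma~\ref{lem:five} applies.

Otherwise, assume without loss of generality that $\lambda(P)>\lambda(P')$. Move the point $x$ of the port $P$, keeping $d$ and $W$ fixed. The swing has derivative $m(P)\ne0$, and the logarithm of the sensitivity has derivative $\kappa(P)$. By the inverse function theorem, for every $\eta$ near $0$ there is a port $P(\eta)$ of weight $W$ with
\[
\delta(P(\eta))=\delta+\eta,\qquad \ln g(P(\eta))=\ln g(P)+\lambda(P)\,\eta+o(\eta).
\]
Define $P'(\eta)$ in the same way. For small $\eta>0$, take
\[
P_1:=P(\eta),\qquad P_2:=P(\eta^2),\qquad P_3:=P',\qquad P_4:=P'(\eta+\eta^2).
\]
Then $\delta(P_2)>\delta(P_3)$ and $\delta(P_4)>\delta(P_1)$. Moreover,
\[
\ln\frac{g(P_1)g(P_3)}{g(P_2)g(P_4)}=(\lambda(P)-\lambda(P'))\,\eta+o(\eta)>0,
\]
so Lemma~\ref{lem:ring} applies.

\smallskip
\noindent\textbf{Case 2: the ratio takes only the values $0$ and $\kappa\ne0$.}
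By continuity, the ratio is constant for each function in $\mathcal D$. So $\mathcal D$ contains an affine function and a function $d(x)=b+ce^{\kappa x}$ with $c\kappa>0$. For a port of weight $W$, the quotient $g/\delta$ equals $1/W$ on the affine function and $\kappa/(1-e^{-\kappa W})$ on $d$. These two numbers are different for every $W>0$.

Take one port on each of the two functions, with the same weight $W$. Call them $P_1$ and $P_2$, where $P_1$ has the larger quotient $g/\delta$.

The swings of the ports of weight $W'$ on $d$ form an open interval. It is $(c(e^{\kappa W'}-1),\infty)$ if $\kappa>0$, and $(0,|c|(1-e^{\kappa W'}))$ if $\kappa<0$. We can make this interval contain both $\delta(P_1)$ and $\delta(P_2)$: take $W'$ small if $\kappa>0$, and take $W'=1$ and $W$ small if $\kappa<0$.

Choose ports $P_3,P_4$ of weight $W'$ on $d$, with $\delta(P_3)$ slightly below $\delta(P_2)$ and $\delta(P_4)$ slightly above $\delta(P_1)$. They have the same quotient $g/\delta$, so
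\[
\frac{g(P_1)g(P_3)}{g(P_2)g(P_4)}=\frac{g(P_1)/\delta(P_1)}{g(P_2)/\delta(P_2)}\cdot\frac{\delta(P_1)\,\delta(P_3)}{\delta(P_2)\,\delta(P_4)}.
\]
The first factor exceeds $1$, and the second can be made arbitrarily close to $1$. Hence Lemma~\ref{lem:ring} applies, and the proof of Theorem~\ref{thm:char} is complete. \qed

\begin{remark}
For $\ell(x)=x$, every port with swing $\delta$ has $\lambda=1/(e^\delta-1)$. Linear latencies therefore fall in the branch of Case~1 that uses Lemma~\ref{lem:five}.
\end{remark}

If $\ell$ is a polynomial of degree $p\ge1$, then $(\ln\ell)'(x)\sim p/x$ as $x\to\infty$. This is not of the form $ce^{\kappa x}$, which gives the following.

\begin{corollary}\label{cor:poly}
For every non-constant $\ell\in\mathcal P(p)$, there is a symmetric game in which all resources have latency $\ell$ and no pure Nash equilibrium exists.
\end{corollary}

A client minimizing $a_{ij}+\ell_j(k_j)$ has the same preferences as one minimizing $e^{a_{ij}}e^{\ell_j(k_j)}$. So Theorem~\ref{thm:char} also settles the additive model.

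\begin{corollary}\label{cor:add}
Let $\mathcal C$ be regular. All weighted load balancing games with costs $a_{ij}+\ell_j(k_j)$ and $\ell_j\in\mathcal C$ have a pure Nash equilibrium if and only if $\mathcal C$ contains only affine functions, or only functions $b+ce^{\kappa x}$ with a common $\kappa\ne0$.
\end{corollary}

\section{Nash Social Welfare}\label{sec:nsw}

By Corollary~\ref{cor:poly}, polynomial latencies call for approximate equilibria. The NSW yields them, whatever the coefficients are. Part (i) below follows the idea of using a social function as an approximate potential \cite{CF21}. Part (ii) is the argument of \cite{BMMV20}, in which the coefficients cancel.

\begin{theorem}\label{thm:nsw}
Consider a game with latencies in $\mathcal P(p)$, and let $\sg^*$ minimize the NSW.
\begin{enumerate}
\item[(i)] The profile $\sg^*$ is an $e^p$-equilibrium.
\item[(ii)] Every $\alpha$-equilibrium $\sg$ satisfies $\NSW(\sg)\le\alpha\,2^p\,\NSW(\sg^*)$.
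\end{enumerate}
\end{theorem}
\begin{proof}
We use the inequality $\ell(y)/\ell(x)\le(y/x)^p$, which holds for $\ell\in\mathcal P(p)$ and $y\ge x>0$.

(i) The profile $\sg^*$ minimizes $\sum_iw_i\ln cost_i$. Suppose that client $i$ is added to a resource $j$ on which the other clients have total weight $k$. The sum increases by
\[
w_i\ln\big(a_{ij}\ell_j(k+w_i)\big)+k\ln\frac{\ell_j(k+w_i)}{\ell_j(k)},
\]
where the second term is $0$ if $k=0$. The second term is non-negative and at most $pk\ln(1+w_i/k)\le pw_i$. Since $\sigma_i^*$ minimizes this increase, we get $w_i\ln cost_i(\sg^*)\le w_i\ln cost_i(\sg^*_{-i},j)+pw_i$ for every $j\in\Sigma_i$.

(ii) Let $k_j:=k_j(\sg)$, $o_j:=k_j(\sg^*)$ and $S:=\sum_iw_i$. For a client $i$ with $\sigma_i^*=j$, we have
\[
cost_i(\sg)\le\alpha\,a_{ij}\ell_j(k_j+o_j)\le\alpha\,(1+k_j/o_j)^p\,cost_i(\sg^*).
\]
By concavity of the logarithm,
\[
\ln\frac{\NSW(\sg)}{\NSW(\sg^*)}\le\ln\alpha+p\sum_{j:o_j>0}\frac{o_j}{S}\ln\Big(1+\frac{k_j}{o_j}\Big)\le\ln\alpha+p\ln2 .
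\]
This proves the claim. \qed
\end{proof}

Raising all costs to the power $p$ in Theorems~\ref{thm:example} and~\ref{thm:np} gives games with latency $x^p$. Together with Theorem~\ref{thm:nsw}, this proves the following.

\begin{corollary}\label{cor:threshold}
Let $p\ge1$, and let $\alpha_p$ be the infimum of the values $\alpha$ such that every game with latencies in $\mathcal P(p)$ has an $\alpha$-equilibrium. Then $1.0001^p\le\alpha_p\le e^p$. For fixed $p$, deciding whether a $1.0001^p$-equilibrium exists is NP-hard.
\end{corollary}

\section{Concluding Remarks and Open Problems}\label{sec:concl}

Among regular classes of latencies, those that guarantee pure Nash equilibria with client-specific coefficients are exactly those covered by the affine and exponential potentials. Linear latencies are not among them. Several questions remain.

For linear latencies, existence is guaranteed with two resources or three clients, and it fails with four resources and seven clients. We do not know what happens with three resources, or with four to six clients.

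Corollary~\ref{cor:threshold} determines $\ln\alpha_p$ only up to a large constant factor, which we have not tried to optimize. Theorem~\ref{thm:nsw} is existential, and it would be interesting to compute $e^{O(p)}$-equilibria in polynomial time.

Finally, our characterization assumes smooth latencies with positive derivative. We leave open whether it extends to all continuous, strictly increasing ones.

\begin{thebibliography}{99}

\bibitem{BMMV20} Bil\`o, V., Monaco, G., Moscardelli, L., Vinci, C.: Nash social welfare in selfish and online load balancing. arXiv:2007.08263 (2020)

\bibitem{BV22} Bil\`o, V., Vinci, C.: The impact of selfish behavior in load balancing games. arXiv:2202.12173 (2022)

\bibitem{CF21} Caragiannis, I., Fanelli, A.: On approximate pure Nash equilibria in weighted congestion games with polynomial latencies. J. Comput. Syst. Sci. 117 (2021)

\bibitem{CGGPW23} Christodoulou, G., Gairing, M., Giannakopoulos, Y., Po\c cas, D., Waldmann, C.: Existence and complexity of approximate equilibria in weighted congestion games. Math. Oper. Res. 48(1) (2023)

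\bibitem{DS08} Dunkel, J., Schulz, A.S.: On the complexity of pure-strategy Nash equilibria in congestion and local-effect games. Math. Oper. Res. 33(4) (2008)

\bibitem{FKKMS09} Fotakis, D., Kontogiannis, S., Koutsoupias, E., Mavronicolas, M., Spirakis, P.: The structure and complexity of Nash equilibria for a selfish routing game. Theor. Comput. Sci. 410(36) (2009)

\bibitem{FKS05} Fotakis, D., Kontogiannis, S., Spirakis, P.: Selfish unsplittable flows. Theor. Comput. Sci. 348 (2005)

\bibitem{GMT11} Gairing, M., Monien, B., Tiemann, K.: Routing (un-)splittable flow in games with player-specific affine latency functions. ACM Trans. Algorithms 7(3) (2011). Preliminary version in ICALP 2006

\bibitem{GPP06} Georgiou, C., Pavlides, T., Philippou, A.: Network uncertainty in selfish routing. In: IPDPS (2006). Journal version in Parallel Process. Lett. 19(1) (2009)

\bibitem{HK12} Harks, T., Klimm, M.: On the existence of pure Nash equilibria in weighted congestion games. Math. Oper. Res. 37(3) (2012)

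\bibitem{MMMT07} Mavronicolas, M., Milchtaich, I., Monien, B., Tiemann, K.: Congestion games with player-specific constants. In: MFCS (2007)

\bibitem{M96} Milchtaich, I.: Congestion games with player-specific payoff functions. Games Econ. Behav. 13(1) (1996)

\bibitem{M09} Milchtaich, I.: Weighted congestion games with separable preferences. Games Econ. Behav. 67(2) (2009)

\bibitem{PS06} Panagopoulou, P.N., Spirakis, P.G.: Algorithms for pure Nash equilibria in weighted congestion games. ACM J. Exp. Algorithmics 11 (2006)

\end{thebibliography}

\appendix
\section{Missing Proofs of Subsection~\ref{sub:nonex}}

Both proofs choose the coefficients in the same way. Let client $i$ have two admissible resources $j$ and $j'$, on which she sees loads $k$ and $k'$. We call $D(j,j'):=d_j(k)-d_{j'}(k')$ her \emph{difference}. It depends only on the choices of the other clients.

\begin{fact}\label{fact:threshold}
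Suppose that $D(j,j')\ge\theta_1$ in one set of profiles and $D(j,j')\le\theta_0$ in another, where $\theta_1>\theta_0$. Then the coefficients of $i$ can be chosen so that she strictly prefers $j'$ in the first set and strictly prefers $j$ in the second.
\end{fact}
\begin{proof}
Choose them so that $\theta_0<\ln(a_{ij'}/a_{ij})<\theta_1$. \qed
\end{proof}

We call $\theta_1-\theta_0$ the \emph{margin} of the client.

\subsection{Proof of Lemma~\ref{lem:ring}}

Write $P_k=(d_k,x_k,W_k)$, $\delta_k:=\delta(P_k)$ and $g_k:=g(P_k)$. By decreasing the weight of $P_4$, we obtain a port $P_5$ with $\delta_1<\delta_5<\delta_4$. Since $g_1g_3>g_2g_4$, there are $u_1,u_2,u_3>0$ with
\begin{equation}\label{eq:u}
u_3g_1>u_1g_2,\qquad u_1g_3>u_2g_4,\qquad u_2>u_3 .
\end{equation}
Indeed, take $u_3=1$, take $u_1$ slightly below $g_1/g_2$, and take $u_2$ slightly above $1$.

For $k=1,\dots,5$, resource $r_k$ has log-latency $d_k$ and one fixed client of weight $x_k-W_k$. Resource $r_6$ has any latency in $\mathcal C$. For a small $\epsilon>0$, the other six clients are the following.
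\begin{center}
\begin{tabular}{|l||c|c|c|c|c|c|}
\hline
Client & $H_1$ & $H_2$ & $H_3$ & $L_1$ & $L_2$ & $L_3$\\ \hline
Weight & $W_1$ & $W_3$ & $W_5$ & $\epsilon u_1$ & $\epsilon u_2$ & $\epsilon u_3$\\ \hline
Resources & $r_1,r_2$ & $r_3,r_4$ & $r_5,r_6$ & $r_2,r_3$ & $r_4,r_5$ & $r_5,r_1$\\ \hline
\end{tabular}
\end{center}

Consider $L_1$ and her difference $D(r_2,r_3)$. If $H_1$ is on $r_2$, it is at least $d_2(x_2)-d_3(x_3)-O(\epsilon)$. Otherwise it is at most $d_2(x_2-W_2)-d_3(x_3-W_3)+O(\epsilon)$. Her margin is $\delta_2-\delta_3-O(\epsilon)$, which is positive for small $\epsilon$. In the same way, $L_2$ and $L_3$ have margins $\delta_4-\delta_5-O(\epsilon)$ and $\delta_5-\delta_1-O(\epsilon)$. By Fact~\ref{fact:threshold}, we can ensure that in every pure Nash equilibrium
\[
L_1\text{ on }r_3\iff H_1\text{ on }r_2,\qquad
L_2\text{ on }r_5\iff H_2\text{ on }r_4,\qquad
L_3\text{ on }r_1\iff H_3\text{ on }r_5 .
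\]

Now consider $H_1$ and her difference $D(r_1,r_2)$. If $L_3$ is on $r_1$, it is at least $d_1(x_1+\epsilon u_3)-d_2(x_2+\epsilon u_1)$. Otherwise it is at most $d_1(x_1)-d_2(x_2)$. Her margin is $\epsilon(u_3g_1-u_1g_2)+o(\epsilon)$. Likewise, $H_2$ has margin $\epsilon(u_1g_3-u_2g_4)+o(\epsilon)$ with respect to the position of $L_1$.

Client $H_3$ always sees the same load on $r_6$. On $r_5$, she sees load at least $x_5+\epsilon u_2$ if $L_2$ is there, and at most $x_5+\epsilon u_3$ otherwise. By \eqref{eq:u}, all three margins are positive for small $\epsilon$. So we can ensure that
\[
H_1\text{ on }r_2\iff L_3\text{ on }r_1,\qquad
H_2\text{ on }r_4\iff L_1\text{ on }r_3,\qquad
H_3\text{ on }r_6\iff L_2\text{ on }r_5 .
\]
Following the six equivalences, $H_1$ is on $r_2$ iff $H_2$ is on $r_4$, iff $H_3$ is not on $r_5$, iff $H_1$ is not on $r_2$. Hence there is no pure Nash equilibrium. \qed

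\subsection{Proof of Lemma~\ref{lem:five}}

Write $P=(d,x,W)$ and $P'=(\tilde d,x',W')$. Let $\delta$ and $\lambda$ be their common values of $\delta(\cdot)$ and $\lambda(\cdot)$. Set
\[
s:=d'(x),\qquad q:=d'(x-W),\qquad m:=s-q,\qquad \kappa:=\kappa(P),
\]
and define $s',q',m',\kappa'$ in the same way for $P'$. Thus $\kappa=\lambda m$ and $\kappa'=\lambda m'$. By symmetry, we may assume that $\kappa<\kappa'$.

\smallskip
\noindent\textbf{The game.}
We use the clients $X,X',T,Y,Z$ and the admissible resources from the proof of Theorem~\ref{thm:example}. Their weights are $W,W',t,y,z$, respectively, where $t,y,z<\min\{W,W'\}$. Resources $A,B$ have log-latency $d$ and backgrounds $a,b$. Resources $A',B'$ have log-latency $\tilde d$ and backgrounds $a',b'$. Each background is provided by one fixed client.

The next table bounds the differences that arise in steps (a)--(e) of that proof. As there, row (b) uses (a), row (c) uses (b), and row (d) uses (a) and (c).
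\begin{center}
\small
\begin{tabular}{|c|c|c||c|c|}
\hline
 & Difference & Condition & Lower bound if it holds & Upper bound if it fails\\ \hline\hline
(a) & $Y$: $D(A,B')$ & $X$ on $A$ & $d(a+W+y)-\tilde d(b'+W'+y)$ & $d(a+t+y)-\tilde d(b'+y)$\\ \hline
(b) & $T$: $D(A',A)$ & $X'$ on $A'$ & $\tilde d(a'+W'+t)-d(a+W+t)$ & $\tilde d(a'+z+t)-d(a+y+t)$\\ \hline
(c) & $Z$: $D(B,A')$ & $X$ on $B$ & $d(b+W+z)-\tilde d(a'+W'+z)$ & $d(b+z)-\tilde d(a'+t+z)$\\ \hline
(d) & $X'$: $D(B',A')$ & $X$ on $A$ & $\tilde d(b'+W'+y)-\tilde d(a'+W'+t)$ & $\tilde d(b'+W')-\tilde d(a'+W'+z)$\\ \hline
(e) & $X$: $D(A,B)$ & $T$ on $A$ & $d(a+W+t)-d(b+W+z)$ & $d(a+W+y)-d(b+W)$\\ \hline
\end{tabular}
\end{center}
Suppose that all five margins are positive. Then Fact~\ref{fact:threshold} gives coefficients under which every pure Nash equilibrium satisfies statements (a)--(e), and these statements are contradictory. It remains to make the margins positive.

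\smallskip
\noindent\textbf{The margins.}
For real parameters $\beta,\mu,\nu,\zeta$ and a small $\epsilon>0$, set
\begin{gather*}
y:=\epsilon,\qquad t:=2\epsilon,\qquad z:=\epsilon+\zeta\epsilon^2,\\
a:=x-W,\qquad b:=x-W+\beta\epsilon,\qquad a':=x'-W'+\nu\epsilon,\qquad b':=x'-W'+\mu\epsilon .
\end{gather*}
All these numbers are positive for small $\epsilon$.

We expand the margins by Taylor's theorem. In rows (a)--(c), the constant terms cancel because both ports have swing $\delta$. In rows (d) and (e), the terms of order $\epsilon$ cancel as well. The margins are
\begin{align*}
\text{(a)}\quad & \epsilon\,\big[\,s-3q-m'(\mu+1)\,\big]+o(\epsilon),\\
\text{(b)}\quad & \epsilon\,\big[\,m'(\nu+2)-q'-(2s-3q)\,\big]+o(\epsilon),\\
\text{(c)}\quad & \epsilon\,\big[\,m(\beta+1)-m'(\nu+1)+2q'\,\big]+o(\epsilon),\\
\text{(d)}\quad & \epsilon^2 s'\,\big[\,\zeta-\kappa'(\nu+1-\mu)\,\big]+o(\epsilon^2),\\
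\text{(e)}\quad & \epsilon^2 s\,\big[\,\kappa(1-\beta)-\zeta\,\big]+o(\epsilon^2).
\end{align*}

Since $m\ne0$ and $m'\ne0$, we can first choose $\mu,\nu,\beta$ so that the brackets in (a)--(c) vanish. This gives
\[
m'(\mu+1)=s-3q,\qquad m'(\nu+2)=2s-3q+q',\qquad m(\beta+1)=2s-3q-s'.
\]
It follows that $m'(\nu+1-\mu)=s+q'$ and $m(1-\beta)=q+s'$. Therefore
\begin{equation}\label{eq:gain}
\kappa(1-\beta)-\kappa'(\nu+1-\mu)=\lambda\,(q+s'-s-q')=\lambda\,(m'-m)=\kappa'-\kappa>0 .
\end{equation}

Now perturb $\mu$, then $\nu$, then $\beta$, so that the brackets in (a), (b) and (c) become positive. The perturbations can be arbitrarily small, so the left-hand side of \eqref{eq:gain} stays positive. Choose $\zeta$ strictly between $\kappa'(\nu+1-\mu)$ and $\kappa(1-\beta)$. All five brackets are then positive, and so are all five margins for sufficiently small $\epsilon$. \qed

\end{document}
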